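\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Der}{Der}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

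\title{Jet syzygies, vector fields, and indicial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Critical schemes, jet schemes, syzygies, derivations, polynomial twisted periods, nilpotent orbits}

\begin{document}

\begin{abstract}
Kang showed that one invariant syzygy of the first jet equations singles out the potentials $[s^{p+1}]\det(1-sM)^{p/h}$ on $\fsl_N$ and $\fso_{2N}$, as well as a hypergeometric potential with critical locus $\C^2/\mathbb Z_n$. We give a short self-contained proof of these characterizations, including the critical loci and the Betti numbers. Minimal syzygies of jet degree one are the minimal generators of the module of vector fields preserving the Jacobian ideal. For the matrix potentials, minimality then comes down to finding an integral curve that leaves the nilpotent cone. Uniqueness and the nilpotence of critical points both follow from the lowest term of a Taylor expansion. Dunkl operators and the Feigin--Silantyev classification of twisted periods are not used.
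\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A vector field acts on the critical scheme of a polynomial exactly when the Hessian sends it into the Jacobian ideal. The Hessian also supplies the equations of the first jet scheme, so relations among those equations can be studied through vector fields. We use this to simplify the proofs of the theorems of Kang \cite{Kang} on \emph{syzygy maximization}. This is the requirement, introduced by Kang, Lawrie, and Song for the operator rings of Argyres--Douglas theories (see \cite{KLSnonpoint,KLS}), that the first jet equations have a minimal invariant syzygy in a given bidegree.

Take $S=\C[u_1,\dots,u_r]$ with $\deg u_a=d_a>0$, and a \emph{potential} $P\in S$, weighted homogeneous and without constant or linear terms. Set
\[
F_a=\partial_aP,\qquad I_P=(F_1,\dots,F_r),\qquad R_P=S/I_P,\qquad \Crit(P)=\Spec R_P .
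\]
In $S_1=S[v_1,\dots,v_r]$ give $u_a$ the bidegree $(d_a,0)$ and $v_a$ the bidegree $(d_a,1)$; the second entry is the jet degree. The first jet ring $J_1(R_P)$ is the quotient of $S_1$ by the equations $F_{a,0}=F_a$ and $F_{a,1}=\sum_bv_b\,\partial_bF_a$. Their syzygies form the kernel $K$ of the map $\bigoplus S_1e_{a,j}\to S_1$, $e_{a,j}\mapsto F_{a,j}$. For a reductive group $G$ acting linearly and preserving $P$ and the grading, put
\[
\beta^G_{2,(k,1)}(P)=\dim\Tor_2^{S_1}\big(J_1(R_P),\C\big)^G_{(k,1)} .
\]
In every case below the equations are minimal generators, so $\Tor_2=K/\fm K$ with $\fm=(u_a,v_a)$.

The three theorems that follow are Theorems 1.1--1.3 of \cite{Kang}. The statements are Kang's, and our contribution is the proofs. The first concerns the potentials of the $(A_1,A_{2n-1})$ theories.

\begin{theorem}[Section~\ref{sec:A1}]\label{thm:A}
Let $n\ge4$, and let $x,y,z,w$ have degrees $\frac n2,\frac n2,1,2$ and $U(1)$ charges $1,-1,0,0$. The potential
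\[
P_n=xyw+\sum_{k=0}^{\lfloor n/2\rfloor}C_{n,k}\,z^{n-2k}w^{k+1},\qquad
C_{n,k}=\frac{2^k\,n!}{(n-2k)!\,[n(n-1)]^k\,k!\,(k+1)!},
\]
equals $xyw+z^nw\,{}_2F_1\big(-\frac n2,\frac{1-n}2;2;\frac{8w}{n(n-1)z^2}\big)$. Its reduced critical locus is $Z=\{w=0,\ xy+z^n=0\}$, and $w$ generates the nilradical of $R_{P_n}$. If $P$ is any invariant potential of degree $n+2$ with $\Crit(P)_\red=Z$, then $\beta^{U(1)}_{2,(n+3,1)}(P)$ is $1$ when $P=P_n$ up to a scalar and a rescaling of $w$, and is $0$ otherwise.
\end{theorem}

For the matrix families write $C_k=\frac1k\tr(M^k)$, and let the data be one of the two rows
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&\fg&G&\ip XY&h&c&Q_\fg\\\hline
\text{type A},\ N\ge3&\fsl_N&SL_N&\tr(XY)&N&3&C_3\\
\text{type D},\ N\ge4&\fso_{2N}&SO(2N)&\frac12\tr(XY)&2N-2&4&Q_4=\frac12C_4-\frac3{4h}C_2^2
\end{array}
\]
All groups here are complex, and $\fso_{2N}$ consists of the skew-symmetric matrices. Gradients $\nabla P$ and Hessians $H_P$ refer to the displayed pairing. For $q\ge1$ define
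\[
P_{q,\fg}(M)=[s^{q+1}]\det(1-sM)^{q/h},
\]
where $[s^k]$ extracts a coefficient of the power series in $s$. Throughout, $p\ge2$ is coprime to the Coxeter number $h$. In particular $p$ is odd in type D.

\begin{theorem}[Sections~\ref{sec:construct} and~\ref{sec:crit}]\label{thm:B}
The invariant $P_{p,\fg}$ of degree $p+1$ is nonzero, and
\[
\Crit(P_{p,\fg})_\red=\{M\in\fg:M^p=0\}.
\]
Write the matrix size as $kp+r$ with $0\le r<p$. This variety is the closure of a single nilpotent orbit, whose partition is $[p^k,r]$ in type A and the $D$-collapse of $[p^k,r]$ in type D.
\end{theorem}

Let $\TP_{q+1}(\fg)$ be the space of invariant twisted periods of degree $q+1$, defined by equation \eqref{eq:TP} below. Collect the jet coordinates into $Y\in\fg$ and the generators $e_{a,j}$ into $\fg$-valued symbols $\varepsilon_0,\varepsilon_1$, which map to $\nabla P$ and $H_PY$. To an invariant $Q$ of degree $q+1$ attach
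\[
\Sigma_Q=q\,\ip{\nabla Q}{\varepsilon_1}-p\,\ip{H_QY}{\varepsilon_0}.
\]
Its image in $S_1$ is $\ip{qH_P\nabla Q-pH_Q\nabla P}{Y}$. The central result is the following.

\begin{theorem}[Sections~\ref{sec:construct}, \ref{sec:unique}, and~\ref{sec:minimal}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item[(i)] For an invariant homogeneous $P$ of degree $p+1$, the identity
\begin{equation}\label{eq:identity}
(c-1)\,H_P\nabla Q_\fg=p\,H_{Q_\fg}\nabla P
\end{equation}
holds if and only if $P\in\TP_{p+1}(\fg)$, and $\TP_{p+1}(\fg)=\C P_{p,\fg}$. The invariant $Q_\fg$ is a multiple of $P_{c-1,\fg}$.
\item[(ii)] For $P=P_{p,\fg}$, the map $Q\mapsto[\Sigma_Q]$ is an isomorphism $\TP_c(\fg)\to(K/\fm K)^G_{(p+c-1,1)}$. Here $\TP_c(\fg)=\C Q_\fg$ unless $\fg=\fso_8$, while $\TP_4(\fso_8)=\C Q_4\oplus\C\Pf$ is the standard representation of the triality group $\mathfrak S_3$. Thus $\beta^G_{2,(p+c-1,1)}(P_{p,\fg})$ is $2$ for $\fso_8$ and $1$ otherwise.
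\item[(iii)] Let $P\ne0$ be an invariant of degree $p+1$ on $\fsl_N$ whose critical points are nilpotent. Then $\beta^{G}_{2,(p+2,1)}(P)\ne0$ if and only if $P$ is a multiple of $P_{p,\fsl_N}$. On $\fso_{10}$, by contrast, $P_{3,\fso_{10}}$ lies in a one-parameter family of invariant quartics that have the same reduced critical locus and the same $\beta^G_{2,(6,1)}$, but pairwise distinct Jacobian ideals.
\end{enumerate}
\end{theorem}

Two elementary lemmas carry the proofs. Lemma~\ref{lem:fields} identifies the jet degree one part of $K/\fm K$ with the minimal generators of the module of vector fields preserving $I_P$. This discards the coefficients of the $e_{a,0}$, which account for most of the unknowns in a syzygy. It also gives a geometric test for minimality, since the flow of such a field preserves the critical locus. Lemma~\ref{lem:indicial} is the indicial equation of a first order system at a singular point. Applied at one point of a Cartan subalgebra, it shows that equation \eqref{eq:identity} has at most one solution up to scale. Applied at an arbitrary nonzero point, it shows that critical matrices are nilpotent. Table~\ref{tab:compare} lists what these arguments replace.

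\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.15\textwidth}p{0.44\textwidth}p{0.31\textwidth}}
\toprule
Step&In \cite{Kang}&Here\\\midrule
Theorem~\ref{thm:A}&Fifteen unknowns, two recurrences, and a second branch to exclude&Two unknowns and one recurrence\\
Uniqueness&Commuting Hessians and the classification in \cite{FS}&Lemma~\ref{lem:indicial} at one point\\
Critical locus&A characteristic polynomial argument for each type&Lemma~\ref{lem:indicial} for both types at once\\
Minimality&All invariant syzygies, and all adjoint-valued syzygies one degree lower, found by evaluating $\nabla P$ and $H_P$&One integral curve for each type, independent of $p$, and a rank count for $\Pf$\\\bottomrule
\end{tabular}
\medskip
\caption{The main steps of the two proofs.}
\label{tab:compare}
\end{table}

Twisted periods are due to Dubrovin \cite{Dubrovin}. Feigin and Silantyev \cite{FS} classified the invariant polynomial ones using Saito's flat coordinates, and their Section~5 contains residue formulas equivalent to the definition of $P_{q,\fg}$. Starting from these polynomials, \cite{KLS} treats the potentials, critical loci, and minimal syzygies in all simply laced types. Arakawa and Yan \cite{AY} have since identified $R_{P_{p,\fg}}$ with Zhu's $C_2$-algebra of a boundary admissible affine vertex algebra, which gives another derivation of the critical locus. Both \cite{Kang} and \cite{AY} take uniqueness from \cite{FS}.

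Our tools also have precedents. The description of derivations of a Jacobian ring as the kernel of the Hessian is standard in the theory of Yau algebras (see \cite{LY}), and their tangency to the reduced locus is a case of a theorem of Seidenberg \cite{Seidenberg}. Expanding at a point where a homogeneous vector field is radial is the method of Kovalevskaya exponents \cite{Yoshida,Tsygvintsev}. Section~\ref{sec:crit} localizes the usual computation of the degree of a singular polynomial \cite{DJO}, in the way that stabilizers are used to find supports of Cherednik algebra modules \cite{Etingof}. Several short steps are kept from \cite{Kang}; they are credited and reproved where they occur. The only results we quote without proof are classical: Chevalley restriction, the first fundamental theorem of invariant theory, basic facts on root systems and adjoint orbits, and Gauss's hypergeometric equation.

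Section~\ref{sec:prelim} proves the two lemmas and recalls twisted periods. Section~\ref{sec:A1} proves Theorem~\ref{thm:A}. Section~\ref{sec:matrix} proves Theorems~\ref{thm:B} and~\ref{thm:C}(i), and Section~\ref{sec:minimal} completes Theorem~\ref{thm:C}. Section~\ref{sec:discussion} comments on the hypotheses and on Slodowy slices.

\section{Vector fields, indicial equations, and twisted periods}\label{sec:prelim}

\subsection{Syzygies as vector fields}

Let $S_+=(u_1,\dots,u_r)\subset S$, and consider the graded $S$-module
\[
\cD=\{\theta\in\Der S:\theta(I_P)\subseteq I_P\},
\]
where $\cD_j$ consists of the fields that raise degrees by $j$. It contains the Euler field, the fields generating the action of $G$, and all fields with coefficients in $I_P$.

\begin{lemma}\label{lem:fields}
Let $P$ have degree $d$, and suppose that the $F_a$ generate $I_P$ minimally.
\begin{enumerate}
\item[(a)] Taking the coefficients of the $e_{a,1}$ gives a $G$-equivariant isomorphism
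\[
(K/\fm K)_{(d+j,1)}\cong(\cD/S_+\cD)_j .
\]
\item[(b)] Every $\theta\in\cD$ vanishes at the origin, and the $F_{a,j}$ are minimal generators of the first jet ideal.
\item[(c)] An integral curve of $\theta\in\cD$ that starts at a critical point of $P$ consists of critical points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An element of jet degree one in the free module has the form
\[
\Sigma=\sum_a\theta_ae_{a,1}-\sum_{a,b}v_bA_{ba}e_{a,0},\qquad \theta_a,A_{ba}\in S .
\]
Put $\theta=\sum_a\theta_a\partial_a$. Because $\partial_bF_a=\partial_aF_b$, we have $\Sigma\in K$ if and only if
\begin{equation}\label{eq:preserve}
\theta(F_b)=\sum_aA_{ba}F_a\qquad\text{for all }b .
\end{equation}
Let $K_i$ be the part of $K$ of jet degree $i$. Then $\Sigma\mapsto\theta$ is an $S$-linear map from $K_1$ onto $\cD$, with kernel $\sum_bv_bK_0$. The part of $\fm K$ of jet degree one is $\sum_bv_bK_0+S_+K_1$, and (a) follows.

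(b) Euler's identity gives $\sum_a(\deg F_a)\,\theta_aF_a=\sum_bd_bu_b\,\theta(F_b)\in S_+I_P$. Minimality of the $F_a$ forces $\theta_a(0)=0$. Hence no element of $K_0$ or $K_1$ has a coefficient with a constant term, which is the minimality of the $F_{a,j}$.

(c) Along the curve, equation \eqref{eq:preserve} is a homogeneous linear differential system for the $F_b$ with initial value zero.
\end{proof}

\subsection{The indicial equation}

\begin{lemma}\label{lem:indicial}
Let $g\ne0$ be a polynomial map from a finite-dimensional complex vector space to itself. Suppose that near a point $x_0$
\[
\partial_\xi g=Lg,
\]
where $L$ is a holomorphic matrix function and $\xi$ is a holomorphic vector field with $\xi(x_0+y)=y+O(|y|^2)$. If no eigenvalue of $L(x_0)$ is a positive integer, then $g(x_0)$ is a nonzero element of $\ker L(x_0)$.
\end{lemma}

\begin{proof}
Let $\gamma(y)$ be the lowest nonzero homogeneous term of $g(x_0+y)$, and let $m$ be its degree. The terms of degree $m$ in the equation give $m\gamma=L(x_0)\gamma$. So $m$ is an eigenvalue of $L(x_0)$, and therefore $m=0$.
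\end{proof}

\subsection{Twisted periods}

Identify a Cartan subalgebra $\fh$ with $\{x\in\C^N:\sum x_i=0\}$ in type A and with $\C^N$ in type D. The matrix $x$ has eigenvalues $x_i$, respectively $\pm x_i$, and $\ip xx=\sum x_i^2$. In type D we normalize $\Pf|_\fh=x_1\cdots x_N$. The positive roots are $e_i-e_j$, respectively $e_i\pm e_j$, for $i<j$. In any irreducible simply laced root system with roots of squared length two and Coxeter number $h$,
\begin{equation}\label{eq:coxeter}
\sum_{\alpha>0}\ip\alpha u\,\alpha=hu\qquad\text{for $u$ in the span of the roots.}
\end{equation}
Indeed, the left side is a scalar operator by Schur's lemma, and its trace is the number of roots.

If $P$ is invariant and $x\in\fh$, then $\nabla P(x)$ is fixed by the maximal torus and so lies in $\fh$. Thus $g=(\nabla P)|_\fh$ is the gradient of $f=P|_\fh$, and $H_P(x)u=\partial_ug(x)$ for $u\in\fh$. The conjugates of $\fh$ are dense, so an equivariant polynomial map on $\fg$ is determined by its restriction to $\fh$.

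An invariant $P$, homogeneous of degree $q+1\ge2$, is a \emph{twisted period} if
\begin{equation}\label{eq:TP}
\partial_ug(x)=\frac qh\sum_{\alpha>0}\frac{\ip\alpha u\,\ip\alpha{g(x)}}{\ip\alpha x}\,\alpha
\end{equation}
for all $u\in\fh$ and all regular $x\in\fh$. As observed in \cite{KLS,Kang},
\begin{equation}\label{eq:pairing}
q\,H_P\nabla Q=p\,H_Q\nabla P\qquad\text{for }P\in\TP_{p+1}(\fg),\ Q\in\TP_{q+1}(\fg),
\end{equation}
because on $\fh$ both sides equal $\frac{pq}h\sum_{\alpha>0}\ip\alpha{\nabla P}\ip\alpha{\nabla Q}\,\alpha/\ip\alpha x$.

\section{The Kleinian family}\label{sec:A1}

\subsection{The form of the potential}

We start from the normal form used in \cite{Kang}. An invariant potential of degree $n+2$ is $(a_0w+bz^2)xy+f(z,w)$. Suppose that $\Crit(P)_\red=Z$. The vanishing of $\partial_xP$, $\partial_zP$, and $\partial_wP$ on $Z$ shows in turn that $b=0$, that $w$ divides $f$, and that $z^nw$ has coefficient $a_0$. Moreover $a_0\ne0$, since the plane $z=w=0$ is not critical. After scaling,
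\[
P=xyw+f,\qquad f=\sum_{k=0}^{m}a_kz^{n-2k}w^{k+1},\qquad a_0=1,\quad m=\lfloor n/2\rfloor .
\]
For any $P$ of this form, $I_P=(yw,\ xw,\ f_z,\ xy+f_w)$. The critical points with $w=0$ form $Z$, and the others have $x=y=0$. Since $f_w(z,0)=z^n$,
\begin{equation}\label{eq:isolated}
\Crit(P)_\red=Z\quad\Longleftrightarrow\quad f_z\text{ and }f_w\text{ vanish together only at }z=w=0 .
\end{equation}

The invariant part of $I_P$ is generated over $\C[xy,z,w]$ by $xyw$, $f_z$, and $xy+f_w$. Substituting $-f_w$ for $xy$ gives
\begin{equation}\label{eq:neutral}
I_P\cap\C[z,w]=(f_z,\ wf_w).
\end{equation}
The four generators of $I_P$ are minimal. They lie in $S_+^2$, and each of the monomials $yw,xw,xy$ occurs in just one of them, so only $f_z$ could be redundant. By degree and charge it would then be a multiple of $z(xy+f_w)$, which it is not. Hence Lemma~\ref{lem:fields} applies, and the Betti number in Theorem~\ref{thm:A} is $\dim(\cD/S_+\cD)_1^{U(1)}$.

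\subsection{The vector field and the recurrence}

Assume $\Crit(P)_\red=Z$. As $n\ge4$, the invariant fields of degree one are spanned by
\[
zx\partial_x,\quad zy\partial_y,\quad z^2\partial_z,\quad z^3\partial_w,\quad w\partial_z,\quad zw\partial_w .
\]
Let $\theta\in\cD$ be such a field. We remove its first two terms by subtracting multiples of $z$ times the Euler field and of $z(x\partial_x-y\partial_y)$, both of which lie in $S_+\cD$. By Lemma~\ref{lem:fields}(c), $\theta(xy+z^n)$ and $\theta(w)$ vanish on $Z$, so the next two terms are then absent. Every invariant class is therefore represented by a field
\[
\theta=w(A\partial_z+Bz\partial_w),\qquad A,B\in\C .
\]

We claim that such a field belongs to $\cD$ if and only if
\begin{equation}\label{eq:one}
\theta(f_w)=\tfrac{n+1}2Af_z .
\end{equation}
It sends $xw$ and $yw$ to multiples of themselves. By equation \eqref{eq:neutral} and a degree count, it belongs to $\cD$ exactly when
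\begin{equation}\label{eq:two}
\theta(f_w)=\mu f_z,\qquad\theta(f_z)=\rho zf_z+\sigma wf_w
\end{equation}
for some constants $\mu,\rho,\sigma$. Applying $\theta$ to Euler's identity $zf_z+2wf_w=(n+2)f$ gives
\begin{equation}\label{eq:eulertheta}
z\big(\theta(f_z)-nBwf_w\big)+2w\big(\theta(f_w)-\tfrac{n+1}2Af_z\big)=0 .
\end{equation}
So \eqref{eq:one} implies \eqref{eq:two}. Conversely, \eqref{eq:two} and \eqref{eq:eulertheta} show that $f_w$ divides $\big(\rho z^2+(2\mu-(n+1)A)w\big)f_z$. Now $f_w$ is coprime to $f_z$ by \eqref{eq:isolated} and has degree $n>2$. The first factor must vanish, which proves the claim.

In terms of coefficients, with $a_{m+1}=0$, equation \eqref{eq:one} reads
\begin{equation}\label{eq:recurrence}
2B\,(k+1)(k+2)\,a_{k+1}=A\,(n-2k)(n-2k-1)\,a_k,\qquad0\le k\le m .
\end{equation}
Both sides vanish at $k=m$. If $B=0$, the case $k=0$ gives $A=0$. If $A=0$ and $B\ne0$, then $f=z^nw$, which violates \eqref{eq:isolated}. Hence a nonzero solution $\theta$ exists if and only if $a_k=a_1^kC_{n,k}$ with $a_1\ne0$, that is, $P=a_1^{-1}P_n(x,y,z,a_1w)$. It is then unique up to scale and has the linear coefficient $Aw\neq0$. By Lemma~\ref{lem:fields}(b), the fields in $S_+\cD$ have coefficients in $S_+^2$, so $\theta\notin S_+\cD$. The Betti number is thus $1$ for these potentials and $0$ for all others.

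\subsection{The critical locus and the nilradical}

For $P_n$, the ratios in equation \eqref{eq:recurrence} give $f=z^nwH(t)$, where
\[
t=\frac{8w}{n(n-1)z^2},\qquad H(t)={}_2F_1\Big(-\frac n2,\frac{1-n}2;2;t\Big).
\]
As in \cite{Kang}, we verify \eqref{eq:isolated} using the differential equation of $H$. Suppose $f_z=f_w=0$ at a point with $w\ne0$. Then $z\neq0$, since at $z=0$ the term $C_{n,m}z^{n-2m}w^{m+1}$ makes $f_w$ nonzero for even $n$ and $f_z$ nonzero for odd $n$. Euler's identity gives $f=0$, and $f_w=z^n(H+tH')$, so $t\ne0$ is a multiple root of the polynomial $H$. Gauss's equation \cite[Chapter~2]{AAR},
\[
t(1-t)H''+\big(2+(n-\tfrac32)t\big)H'-\tfrac14n(n-1)H=0,
\]
has exponents $0$ and $n+\frac32$ at $t=1$, and exponents $0$ and $1$ at every $t\ne0,1$. So there is no such root.

Therefore $\sqrt{I_{P_n}}=(w,\,xy+z^n)$. This ideal equals $I_{P_n}+(w)$, because $f_w\equiv z^n$ modulo $w$. Theorem~\ref{thm:A} is proved.

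\section{The type A and type D potentials}\label{sec:matrix}

\subsection{The determinant formula}\label{sec:construct}

\begin{proposition}\label{prop:exist}
For every $q\ge1$ we have $P_{q,\fg}\in\TP_{q+1}(\fg)$, and $P_{p,\fg}\ne0$. In type D, $\Pf$ is a twisted period and $C_2^2$ is not.
\end{proposition}

\begin{proof}
Put $\nu=q/h$. On $\fh$, the polynomial $P_{q,\fg}$ is $f=[s^{q+1}]\Psi$, where $\Psi=\prod_i(1-sx_i)^\nu$ in type A and $\Psi=\prod_i(1-s^2x_i^2)^\nu$ in type D. Use this formula on all of $\C^N$. In type A,
\[
\sum_i\partial_i\Psi=s^2\partial_s\Psi-qs\Psi,
\]
and the right side has no $s^{q+1}$ term. So $f$ is invariant under translation by $(1,\dots,1)$, and its gradient in $\C^N$ lies in $\fh$.

In both types it now suffices to show that the $N\times N$ matrix
\[
E=\Hess f-\nu\sum_{\alpha>0}\frac{\ip\alpha{\nabla f}}{\ip\alpha x}\,\alpha\alpha^T
\]
vanishes. Euler's identity and equation \eqref{eq:coxeter} give $Ex=(q-\nu h)\nabla f=0$, so $E$ vanishes as soon as it is diagonal. Set $y_i=x_i$ in type A and $y_i=x_i^2$ in type D. For $i\ne j$, the entry $E_{ij}$ is the Euler--Poisson--Darboux expression
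\begin{equation}\label{eq:EPD}
\frac{\partial^2f}{\partial y_i\partial y_j}+\frac\nu{y_i-y_j}\Big(\frac{\partial f}{\partial y_i}-\frac{\partial f}{\partial y_j}\Big),
\end{equation}
multiplied by $4x_ix_j$ in type D. For a product $\Pi=\prod_k(a+by_k)^\nu$, the two terms of \eqref{eq:EPD} are $\pm\nu^2b^2\,\Pi/\big((a+by_i)(a+by_j)\big)$ and cancel. This applies to $\Psi$, hence to each of its coefficients.

It also applies to $\Pf|_\fh=\prod_ky_k^{1/2}$, for which $\nu=(N-1)/h=\frac12$. For $C_2^2|_\fh=(\sum_ky_k)^2$, the expression \eqref{eq:EPD} equals $2$, so equation \eqref{eq:TP} fails.

Finally, for $q=p$ the value $f(e_1)$ is $\pm\binom\nu{p+1}$ in type A and $\pm\binom\nu{(p+1)/2}$ in type D. It is nonzero because $\nu\notin\mathbb Z$. By translation invariance in type A, it is a value of $f$ on $\fh$.
\end{proof}

Expanding $\det(1-sM)^\nu=\exp(-\nu\sum_kC_ks^k)$ gives $P_{2,\fsl_N}=-\frac2NC_3$ and $P_{3,\fso_{2N}}=-\frac6hQ_4$. Hence $Q_\fg$ is a multiple of $P_{c-1,\fg}$, and it is a twisted period.

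\subsection{Uniqueness}\label{sec:unique}

Let $\omega$ be the orthogonal projection of $e_1$ to $\fh$, so that $\omega^\perp=\{u\in\fh:u_1=0\}$. Put $q=c-1$ and $a=1-q/h$. On $\fh$, the components of $\nabla Q_\fg$ are
\[
x_i^2-\tfrac1N\ip xx\quad(\text{type A}),\qquad x_i^3-\tfrac3h\ip xx\,x_i\quad(\text{type D}).
\]
In both types it follows that
\begin{equation}\label{eq:omega}
\nabla Q_\fg(\omega)=a\omega,\qquad H_{Q_\fg}(\omega)\,\omega=qa\,\omega,\qquad H_{Q_\fg}(\omega)\,u=-\tfrac qh\,u\quad(u\in\omega^\perp).
\end{equation}

\begin{proposition}\label{prop:unique}
The invariant solutions of equation \eqref{eq:identity} of degree $p+1$ form a space of dimension at most one.
\end{proposition}

\begin{proof}
Define an affine function $\ell$ and a vector field $\xi$ on $\fh$ by
\[
\ell(\omega+t\omega+u)=a+(1+qa-a)\,t\quad(u\in\omega^\perp),\qquad\xi(x)=\ell(x)\,x-\nabla Q_\fg(x).
\]
By equation \eqref{eq:omega}, $\xi$ vanishes at $\omega$ and its derivative there is the identity. Let $P\ne0$ be a solution and $g=(\nabla P)|_\fh$. Euler's identity and equation \eqref{eq:identity} give
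\[
\partial_\xi g=Lg,\qquad L=p\Big(\ell-\frac1qH_{Q_\fg}\Big).
\]
The operator $L(\omega)$ kills $\omega$, and on $\omega^\perp$ it is the scalar
\[
p\Big(a+\frac1h\Big)=p-\frac{(c-2)\,p}h .
\]
This is not an integer, since $0<c-2<h$ and $\gcd(p,h)=1$. By Lemma~\ref{lem:indicial}, $g(\omega)$ is a nonzero multiple of $\omega$. Hence the linear map $P\mapsto\nabla P(\omega)$ embeds the solution space in the line $\C\omega$.
\end{proof}

Proposition~\ref{prop:exist} and equation \eqref{eq:pairing} give
\[
0\ne\C P_{p,\fg}\subseteq\TP_{p+1}(\fg)\subseteq\{\text{invariant solutions of \eqref{eq:identity} of degree }p+1\}.
\]
By Proposition~\ref{prop:unique} both inclusions are equalities. This proves Theorem~\ref{thm:C}(i).

\subsection{The reduced critical locus}\label{sec:crit}

Let $P=P_{p,\fg}$, and take any nonzero $x_0\in\fh$. Setting $u=x-x_0$ in equation \eqref{eq:TP} gives $\partial_\xi g=Lg$ with
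\[
\xi(x)=x-x_0,\qquad L(x)=\frac ph\sum_{\alpha>0}\frac{\ip\alpha{x-x_0}}{\ip\alpha x}\,\alpha\alpha^T .
\]
The fraction in the sum is identically $1$ if $\alpha\perp x_0$. Otherwise it is holomorphic near $x_0$ and vanishes at $x_0$. The roots orthogonal to $x_0$ form a subsystem of smaller rank. Its components have type A when $\fg=\fsl_N$ and type A or D when $\fg=\fso_{2N}$, so their Coxeter numbers $h'$ satisfy $0<h'<h$. By equation \eqref{eq:coxeter}, every nonzero eigenvalue of $L(x_0)$ is one of the numbers $ph'/h$, and none of these is an integer. Lemma~\ref{lem:indicial} gives $g(x_0)\ne0$.

Thus $0$ is the only semisimple critical point. The critical locus is closed and $G$-stable, and the semisimple part of a matrix lies in the closure of its orbit \cite{Kostant}. So every critical point is nilpotent. At a nilpotent $M$ we have $\det(1-sM)=1$, and hence
\[
dP_M(V)=-\frac ph\,[s^{p+1}]\tr\big(s(1-sM)^{-1}V\big)=-\frac ph\tr(M^pV).
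\]
Here $M^p\in\fg$, since it is traceless and $p$ is odd in type D. Therefore $M$ is critical exactly when $M^p=0$.

The condition $M^p=0$ says that the Jordan type of $M$ has no part larger than $p$, or equivalently that it is dominated by $[p^k,r]$. The largest orthogonal partition with this property is by definition the $D$-collapse. It is $[p^k,r-1,1]$ if $r$ is even and positive, and $[p^k,r]$ otherwise. It has an odd part, so it labels just one $SO(2N)$-orbit. Since orbit closures are ordered by dominance \cite[Chapters~5 and~6]{CM}, Theorem~\ref{thm:B} follows.

\section{Minimal syzygies and triality}\label{sec:minimal}

If $P\ne0$ is invariant of degree $p+1$, then $\{V\in\fg:\partial_VP=0\}$ is a proper submodule of $\fg$, hence zero. The derivatives of $P$ are thus linearly independent and of equal degree, and Lemma~\ref{lem:fields} applies. Since $G$ is reductive,
\begin{equation}\label{eq:quotient}
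(K/\fm K)^G_{(p+c-1,1)}\cong\cD^G_{c-2}\big/(S_+\cD)^G_{c-2}.
\end{equation}
We regard an element of $\cD_j$ as a polynomial map $\fg\to\fg$ of degree $j+1$, and write $X_0$ for the traceless part of a matrix $X$.

\subsection{Covariants of low degree}

By the first fundamental theorem \cite{Weyl}, the $G$-invariant multilinear forms in at most four elements of $\fg$ are spanned by products of traces of products of the arguments, together with the polarization of $\Pf$ when $\fg=\fso_8$. In what follows, terms involving $\Pf$ are present only for $\fso_8$. We need three consequences.

First, the invariants of degree $c$ are spanned by $C_3$ in type A and by $Q_4$, $\Pf$, and $C_2^2$ in type D. By Section~\ref{sec:construct}, $\TP_c(\fg)$ therefore has basis $Q_\fg$, with $\Pf$ added for $\fso_8$.

Second, the equivariant maps $\fg\to\fg$ of degree $c-1$ are spanned by $\nabla C_3=(M^2)_0$ in type A and by $M^3$, $\nabla\Pf$, and $C_2M$ in type D. As $\nabla Q_4=M^3-\frac3hC_2M$, they form the space
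\begin{equation}\label{eq:cov}
\nabla\TP_c(\fg)\oplus\cE,\qquad\text{where }\cE=0\text{ in type A and }\cE=\C\,C_2M\text{ in type D}.
\end{equation}

Third, an equivariant map $(V,M)\mapsto\theta_V(M)\in\fg$, linear in $V$ and of degree $c-2$ in $M$, has the form
\begin{align}
\theta_V(M)&=a\,(VM)_0+b\,[V,M]&&(\text{type A}),\label{eq:famA}\\
\theta_V(M)&=a\,MVM+a'H_{\Pf}(M)V+b_1[[V,M],M]+b_2\ip VM M+b_3C_2V&&(\text{type D}).\label{eq:famD}
\end{align}

\subsection{Inherited fields}

The denominator in equation \eqref{eq:quotient} can be read off from the reduced critical locus.

\begin{proposition}\label{prop:inherited}
Let $P$ be an invariant of degree $p+1$ with $\Crit(P)_\red=\{M^p=0\}$. If $\fg=\fso_8$, assume also that $P$ is $O(8)$-invariant. Then $(S_+\cD)^G_{c-2}=\cE$.
\end{proposition}

\begin{proof}
The Euler field $M$ lies in $\cD$, so $\cE\subseteq S_+\cD$. Conversely, multiplication $\fg^*\otimes\cD_{c-3}\to(S_+\cD)_{c-2}$ is surjective, and it remains so on invariants. An element of $(S_+\cD)^G_{c-2}$ is therefore $M\mapsto\theta_M(M)$ for a family \eqref{eq:famA} or \eqref{eq:famD} with every $\theta_V\in\cD$. It lies in $\cE$ if $a=a'=0$, which we now prove.

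The terms with coefficients $b,b_1,b_2$ are $S$-linear combinations of the adjoint fields and the Euler field. They lie in $\cD$, so we may drop them. By Lemma~\ref{lem:fields}(c), $\tr(M^2)$ vanishes along every integral curve of $\theta_V$ that starts in $\{M^p=0\}$.

\emph{Type A.} Suppose $a\neq0$, and scale it to $1$. Take the matrix unit $V=E_{21}$. The integral curve of $(VM)_0$ through the critical point $E_{12}$ is
\[
M(t)=E_{12}+t\,(E_{22})_0-\frac{t^2}{2N}E_{21},\qquad\tr M(t)^2=\Big(1-\frac2N\Big)t^2 .
\]
Since $N\ge3$, this is a contradiction.

\emph{The Pfaffian term.} Let $\fg=\fso_8$, so that $p\ge5$. Conjugating the family by an element of $O(8)$ of determinant $-1$ preserves $\cD$ and changes only the sign of $a'$. Hence $a'H_{\Pf}(M)V\in\cD$ for all $V$. The derivative of $C_2$ along this field is $6a'\ip{\nabla\Pf}V$, so $a'\nabla\Pf$ vanishes on $\{M^p=0\}$. The entries of $\nabla\Pf$ are, up to nonzero constants, the Pfaffians of the principal $6\times6$ submatrices. They do not all vanish at a matrix of Jordan type $[5,3]$, which has rank six. So $a'=0$.

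\emph{Type D.} Now $\theta_V=aMVM+b_3C_2V$. Suppose $a\ne0$, and scale it to $1$. Let $e\in\fg$ have Jordan type $[3,3,1^{2N-6}]$; it is critical because $p\ge3$. Since $C_2$ vanishes along the integral curve through $e$, the curve solves $\dot M=MVM$, and
\[
M(t)=e+t\,eVe+t^2\,eVeVe+O(t^3).
\]
The matrix $e^2$ is symmetric of rank two, so $e^2=uu^T+vv^T$ with $u,v$ linearly independent. Using $e^3=0$,
\[
\tr M(t)^2=t^2\tr(e^2Ve^2V)+O(t^3)=-2(u^TVv)^2\,t^2+O(t^3).
\]
Any skew-symmetric $V$ with $u^TVv\ne0$ gives a contradiction.
\end{proof}

Now let $P=P_{p,\fg}$. Proposition~\ref{prop:inherited} applies by Theorem~\ref{thm:B}. For $Q\in\TP_c(\fg)$, equation \eqref{eq:pairing} shows that $\Sigma_Q\in K$, and the corresponding field is $(c-1)\nabla Q$. So $\cD^G_{c-2}$ is the whole space \eqref{eq:cov}, and the quotient \eqref{eq:quotient} is $\nabla\TP_c(\fg)$. This proves that $Q\mapsto[\Sigma_Q]$ is an isomorphism.

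\subsection{Triality}

For $\fso_8$, the orthogonal maps of $\fh$ that permute the roots preserve equation \eqref{eq:TP}. By Chevalley restriction they act on each $\TP_d(\fso_8)$, through the triality group $\mathfrak S_3$. The transposition $x_4\mapsto-x_4$ fixes
\[
Q_4|_\fh=\tfrac14\sum_ix_i^4-\tfrac18\Big(\sum_ix_i^2\Big)^2 .
\]
If the two-dimensional representation $\TP_4(\fso_8)$ were reducible, the $3$-cycles would act trivially, and all of $\mathfrak S_3$ would fix $Q_4$. But the reflection exchanging $e_1$ and $\frac12(1,1,1,1)$ permutes the roots, and $Q_4$ takes the values $\frac18$ and $-\frac1{16}$ at these two points. So $\TP_4(\fso_8)$ is the standard representation, and Theorem~\ref{thm:C}(ii) is proved.

The group $\mathfrak S_3$ acts on the line $\TP_{p+1}(\fso_8)$ by a character that is trivial on the transposition above. It therefore fixes $P_{p,\fso_8}$, and the isomorphism $Q\mapsto[\Sigma_Q]$ is $\mathfrak S_3$-equivariant.

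\subsection{The numerical condition}

It remains to prove Theorem~\ref{thm:C}(iii). The evaluation point in type A and the family in type D are those of \cite{Kang}.

Let $P\ne0$ be an invariant of degree $p+1$ on $\fsl_N$ with only nilpotent critical points, and suppose $\beta^G_{2,(p+2,1)}(P)\ne0$. Equations \eqref{eq:quotient} and \eqref{eq:cov} give $\nabla C_3\in\cD$. By equation \eqref{eq:preserve}, $H_P\nabla C_3=\theta_{\nabla P}(M)$ for some bilinear map $(V,M)\mapsto\theta_V(M)$, which we may take to be equivariant because $G$ is reductive. Since $[\nabla P,M]=0$, equation \eqref{eq:famA} gives
\[
H_P\nabla C_3=a\,(\nabla P\cdot M)_0=\tfrac a2\,H_{C_3}\nabla P .
\]
Pairing with $M$ yields $(p-a)\ip{\nabla P}{\nabla C_3}=0$. The vector $\nabla P(\omega)\in\fh$ is fixed by the permutations of the last $N-1$ coordinates, so it is a multiple of $\omega$. It is nonzero because $\omega$ is not nilpotent. As $\nabla C_3(\omega)=(1-\frac2N)\omega$, we conclude that $a=p$. Thus $P$ satisfies equation \eqref{eq:identity}, and it is a multiple of $P_{p,\fsl_N}$ by part (i). The converse is contained in part (ii).

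On $\fso_{10}$ take $p=3$ and
\[
P_\lambda=\tfrac12C_4-\tfrac\lambda4C_2^2,\qquad\nabla P_\lambda=M^3-\lambda C_2M,\qquad\lambda\notin\{1,\tfrac12,\tfrac13,\tfrac14,\tfrac15\}.
\]
The member $\lambda=\frac38$ is a multiple of $P_{3,\fso_{10}}$. Every nonzero eigenvalue of a critical matrix has square $\lambda C_2$. If there were $j\ge1$ pairs of them, then $C_2=j\lambda C_2\ne0$ with $j\le5$, which is excluded. So critical matrices are nilpotent, and $\Crit(P_\lambda)_\red=\{M^3=0\}$.

The fields $\nabla P_\lambda$ and $C_2M$ lie in $\cD$ and form a basis of the space \eqref{eq:cov}. Proposition~\ref{prop:inherited} then gives $\beta^G_{2,(6,1)}(P_\lambda)=1$. Finally, a common Jacobian ideal of two different members would contain the components of $C_2M$. By dimension, these would span its cubic part and so generate it. The critical locus would be the quadric $C_2=0$, which contains nonzero semisimple matrices. This contradiction completes the proof of Theorem~\ref{thm:C}.

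\section{Discussion}\label{sec:discussion}

\subsection{The role of the hypotheses}

Proposition~\ref{prop:unique} needs only that $h$ does not divide $(c-2)p$. Full coprimality is used in Section~\ref{sec:crit}, where all the smaller Coxeter numbers $h'$ occur. The inequality $h'<h$ holds in type E as well, so the same argument shows that a nonzero twisted period of degree $p+1$ has only nilpotent critical points in every simply laced type. Section~\ref{sec:minimal} depends on matrix invariant theory, and we make no claim about the syzygies in the exceptional types, for which see \cite{KLS}.

\subsection{Slodowy slices}

Theorem 1.4 of \cite{Kang} is independent of the syzygy results. It says that for an invariant $P$ on a semisimple Lie algebra, $I_P$ and $\sqrt{I_P}$ restrict on a Slodowy slice $\mathcal S$ to the Jacobian ideal of $P|_{\mathcal S}$ and its radical. Its proof there is already short, and the argument given for the radical covers both assertions. The action map $G\times\mathcal S\to\fg$ is smooth \cite{Slodowy}, as is the projection $G\times\mathcal S\to\mathcal S$. Jacobian ideals and radicals commute with smooth pullback, and $P$ and $P|_{\mathcal S}$ pull back to the same function. Restricting to $\{1\}\times\mathcal S$ gives the two equalities.

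\end{document}
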